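\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\chrom}{\chi_{\mathrm{g}}}
\newcommand{\acyc}{\chi_{\mathrm{a}}}
\newcommand{\colg}{\mathrm{col}_{\mathrm{g}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{On tight bounds for colouring games on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

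\begin{abstract}
Kierstead and Trotter proved in 1994 that the game chromatic number of a graph with no subdivision of $K_t$ is bounded by a function of $t$.
The best such function was known only to have order between $t^2$ and $t^4$.
We show that its order is $t^2$.
More generally, we use an imagination strategy to prove that the game colouring number of a graph is at most an absolute constant times the largest density of its topological minors.
It follows that the largest game colouring number of a $K_t$-minor-free graph has order $t\sqrt{\log t}$, where the previous upper bound was quadratic.

We then turn to the theorem of Dinski and Zhu from 1999 that a graph of acyclic chromatic number $k$ has game chromatic number at most $k(k+1)$.
We show that this bound is attained for every $k\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The vertex colouring game is played by Maker and Breaker on a finite simple graph $G$, with a fixed palette of colours.
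Maker moves first, and each move gives an uncoloured vertex a colour that appears on none of its neighbours.
Breaker wins as soon as some uncoloured vertex has no legal colour, and Maker wins if this never happens.
The \emph{game chromatic number} $\chrom(G)$ is the least size of palette with which Maker can force a win.
The game is due to Brams (see \cite{gardner}) and, independently, Bodlaender \cite{bodlaender}; we refer to \cite{mapgame} for its history.

Most upper bounds on $\chrom(G)$ come from the \emph{marking game}, formalised by Zhu \cite{zhu1999}.
Here the players, again starting with Maker, alternately mark vertices until all are marked.
The \emph{game colouring number} $\colg(G)$ is the least $k$ for which Maker can ensure that every vertex has fewer than $k$ marked neighbours at the moment it is marked.
By following such a strategy and using any legal colours, Maker wins the colouring game with $k$ or more colours, and so $\chrom(G)\leq\colg(G)$.
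The game colouring number is at most 4 for forests \cite{faigle}, at most 17 for planar graphs \cite{zhu2008}, at most $3k+2$ for graphs of treewidth $k$, and $O(\sqrt{g})$ for graphs of genus $g\geq1$ \cite{zhu2000}.

Each of these classes excludes the subdivisions of some complete graph, and Kierstead and Trotter \cite{kt} proved in 1994 that this alone forces the game chromatic number to be bounded.
Our main concern is the quantitative form of their theorem.

\begin{question}
\label{question:kt}
Let $f(t)$ be the largest game chromatic number of a graph containing no subdivision of $K_t$. What is the order of growth of $f(t)$?
\end{question}

A standard example gives $f(t)=\Omega(t^2)$.
To our knowledge, the best upper bound in the literature is $O(t^4)$.
It follows from Kierstead's activation strategy \cite{kierstead}, which bounds $\colg(G)$ linearly in the 2-admissibility of $G$, together with the bound on admissibility that Siebertz \cite[Corollary 4.27]{siebertz} derives from a structure theorem of Erde and Wei{\ss}auer \cite{erde}.
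For graphs with no $K_t$ minor, the same strategy gives $O(t^2)$, by a theorem of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz \cite{heuvel}.
We resolve Question \ref{question:kt} as follows.

\begin{theorem}
\label{thm:subdivision}
The largest game chromatic number and the largest game colouring number of a graph with no subdivision of $K_t$ are both $\Theta(t^2)$.
\end{theorem}

This is a consequence of an inequality that holds for all graphs.
Let $\nabla(G)$ be the maximum of $|E(H)|/|V(H)|$ over all nonempty simple graphs $H$ such that $G$ has a subgraph obtained from $H$ by subdividing each edge at most once.

\begin{theorem}
\label{thm:main}
Every graph $G$ with at least one edge satisfies $\colg(G)\leq 2^{17}\,\nabla(G)$.
\end{theorem}

Thus, in any class closed under topological minors, the presence of Breaker costs only an absolute constant factor over the trivial bound given by the number of edges.

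\begin{corollary}
\label{cor:classes}
Let $\mathcal{G}$ be a class of graphs closed under taking topological minors, and let $D$ be the supremum of the average degrees of its members. If $0<D<\infty$, then
\[
D/2\leq \max_{G\in\mathcal{G}}\colg(G)\leq 2^{16}D.
\]
In particular, the largest game colouring number of a $K_t$-minor-free graph is $\Theta(t\sqrt{\log t})$.
\end{corollary}

We prove Theorem \ref{thm:main} by an imagination strategy, a technique popularised by Bre\v{s}ar, Klav\v{z}ar, and Rall \cite{bresar}.
Our use of it resembles the way in which Hollom \cite{hollom} used it to prove that the game of arboricity is monotone in the number of colours.
In that argument the real and imagined positions are allowed to differ, and only a one-sided containment between them is maintained: an imagined move can fail to transfer only when its effect is already present in the real game.
Our Maker imagines a game of a different kind, in which they delete vertices of a hypergraph as its edges are revealed.
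We describe the transfer in Section \ref{sec:marking}, and solve the imagined game in Section \ref{sec:deletion}.

Finally, we consider a second classical bound.
The \emph{acyclic chromatic number} $\acyc(G)$ is the least number of colours in a proper colouring of $G$ in which no cycle receives only two colours.
Dinski and Zhu \cite{dinski} proved in 1999 that every graph satisfies
\begin{equation}
\label{eq:dz}
\chrom(G)\leq \acyc(G)\bigl(\acyc(G)+1\bigr).
\end{equation}
Bradshaw \cite[Section 2]{bradshaw} generalised their argument and raised the question of whether the resulting bounds, including \eqref{eq:dz}, are optimal.
When $\acyc(G)\leq2$ the graph is a forest and \eqref{eq:dz} is not attained.
In Section \ref{sec:acyclic} we use an imagination strategy for Breaker to show that these are the only exceptional values.

\begin{theorem}
\label{thm:acyclic}
For every $k\geq 3$ there is a graph $G$ with $\acyc(G)=k$ and $\chrom(G)=k(k+1)$.
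\end{theorem}

\section{The marking game}
\label{sec:marking}

We begin with the game that Maker will imagine.
Our hypergraphs are finite and may have empty or repeated edges; repeated edges are regarded as distinct.

\begin{definition}
\label{def:deletion}
The \emph{deletion game} is played on a hypergraph $\cH=(V,\cE)$, all of whose vertices are initially \emph{alive}.
In each round, Breaker reveals an edge that has not been revealed before, and Maker then deletes at most one vertex, which ceases to be alive.
The \emph{load} of a vertex is the number of revealed edges that contain it.
\end{definition}

A \emph{Berge graph} of $\cH$ is a simple graph $F$ on a nonempty subset of $V$ for which there is an injection $\varphi\colon E(F)\to\cE$ with $\{x,y\}\subseteq\varphi(xy)$ for all $xy\in E(F)$.
We say that $\cH$ is \emph{$d$-sparse} if each of its edges has at most $d$ vertices, and each of its Berge graphs has average degree less than $d$.
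The next theorem is proved in Section \ref{sec:deletion}.

\begin{theorem}
\label{thm:deletion}
Let $d\geq4$ be a power of $4$. In the deletion game on a $d$-sparse hypergraph, Maker can ensure that, at the end of every round, every alive vertex has load at most $800d$.
\end{theorem}

We now show how Maker converts this into a strategy for the marking game.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\nabla=\nabla(G)$, so that $\nabla\geq1/2$.
Every subgraph of $G$ has average degree at most $2\nabla$, so we may order $V(G)$ in such a way that the set $P(w)$ of earlier neighbours of each vertex $w$ has size at most $2\nabla$.
Let $\cH$ be the hypergraph on $V(G)\times\{0,1\}$ with one edge
\[
e_w=P(w)\times\{0,1\}
\]
for each $w\in V(G)$. We call $(v,0)$ and $(v,1)$ the \emph{copies} of $v$.
Let $d$ be the least power of 4 greater than $34\nabla$, so that $d\leq136\nabla$.

\begin{claim}
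\label{claim:sparse}
The hypergraph $\cH$ is $d$-sparse.
\end{claim}
\begin{proof}
Each edge has size at most $4\nabla\leq d$.
Let $F$ be a Berge graph of $\cH$, with injection $\varphi$, and let $U$ be the set of vertices of $G$ having a copy in $F$.
Define a graph $F'$ on $U$ by joining distinct $x$ and $y$ whenever $F$ joins a copy of $x$ to a copy of $y$.
Then
\[
|E(F)|\leq 4|E(F')|+|V(F)|/2.
\]
For each $xy\in E(F')$, choose one corresponding edge of $F$, and let $e_{w(xy)}$ be its image under $\varphi$.
The vertices $w(xy)$ are distinct, and $w(xy)$ is adjacent in $G$ to both $x$ and $y$.

Let $Y$ be a uniformly random subset of $U$, and keep those edges $xy$ of $F'$ for which $x,y\in Y$ and $w(xy)\notin Y$.
Subdividing each kept edge once gives a subgraph of $G$, so at most $\nabla|Y|$ edges are kept.
Each edge is kept with probability at least $1/8$, and taking expectations gives $|E(F')|\leq4\nabla|U|\leq4\nabla|V(F)|$.
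Hence $F$ has average degree at most $32\nabla+1\leq34\nabla<d$.
\end{proof}

Maker imagines a deletion game on $\cH$, in which they decide which edges are revealed, and always answer with the strategy of Theorem \ref{thm:deletion}.
At the end of each of Maker's real turns, the following will hold for every $v\in V(G)$.
\begin{enumerate}[label=(M\arabic*)]
\item If $v$ is marked, then $e_v$ has been revealed.
\item If a copy of $v$ has been deleted, then $e_v$ has been revealed.
\item If both copies of $v$ have been deleted, then $v$ is marked.
\end{enumerate}
All three hold at the start of the game.

If $e_w$ is unrevealed, then a \emph{cascade from $w$} is the following procedure, modelled on the activation strategy \cite{kierstead}.
Maker reveals $e_w$ and plays their answer.
If this deletes a copy of a vertex $v$ for which $e_v$ is unrevealed, then they repeat the step with $v$ in place of $w$, and otherwise they stop.

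A cascade terminates, as each step reveals a new edge.
If (M2) holds beforehand, then it holds just after each edge is revealed, and again at the end.
Consequently, any deletion that causes the cascade to continue is the first deletion of a copy of the vertex concerned.
So at most one vertex of $G$ loses its second copy during a cascade.

On each of their turns, Maker does the following.
\begin{itemize}
\item If Breaker has just marked a vertex $w$ with $e_w$ unrevealed, then Maker runs a cascade from $w$.
\item If (M3) still holds, then Maker picks any unmarked vertex $u$, and runs a cascade from $u$ if $e_u$ is unrevealed.
\item If (M3) now fails, then it fails at exactly one vertex, and Maker marks that vertex. Otherwise, Maker marks $u$.
\end{itemize}
In either case the edge belonging to the newly marked vertex has been revealed, and so (M1)--(M3) hold again.
Note that if the imagined game deletes the second copy of a vertex which is no longer available, then that vertex is already marked and (M3) is unaffected.

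Let $v$ be unmarked at the end of one of Maker's turns.
By (M3), some copy of $v$ is alive, so at most $800d$ revealed edges $e_w$ have $v\in P(w)$.
By (M1), $v$ therefore has at most $800d+2\nabla$ marked neighbours.
Breaker marks only one further vertex before Maker's next turn, and so
\[
\colg(G)\leq 800d+2\nabla+2\leq108806\,\nabla\leq2^{17}\nabla.\qedhere
\]
\end{proof}

The applications now follow from known extremal results.

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Every $G\in\mathcal{G}$ has $\nabla(G)\leq D/2$, which gives the upper bound.
In any play of the marking game, the numbers of previously marked neighbours of the vertices sum to $|E(G)|$, so $\colg(G)>|E(G)|/|V(G)|$. This gives the lower bound.
For $K_t$-minor-free graphs, Kostochka \cite{kostochka} and Thomason \cite{thomason} proved that $D=\Theta(t\sqrt{\log t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subdivision}]
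Bollob\'as and Thomason \cite{bt} and Koml\'os and Szemer\'edi \cite{ks} proved that graphs with no subdivision of $K_t$ have average degree $O(t^2)$, so the upper bounds follow from Corollary \ref{cor:classes}.

For the lower bounds we recall the standard example.
Let $n=\lfloor t^2/8\rfloor$, and let $G$ have vertices $x_1,\dotsc,x_n,y_1,\dotsc,y_n$ and edges $x_iy_j$ for $i\neq j$.
A bipartite subdivision of $K_t$ with $a$ branch vertices on one side has at least $t+\binom a2+\binom{t-a}2>t^2/4$ vertices, so $G$ contains no subdivision of $K_t$.
Whenever Maker colours one of $x_i$ and $y_i$, Breaker gives the other the same colour, after which that colour is illegal everywhere else.
Each pair thus uses up its own colour, and so $\colg(G)\geq\chrom(G)\geq n$.
\end{proof}

\section{The deletion game}
\label{sec:deletion}

In this section we prove Theorem \ref{thm:deletion}.
Throughout, $d=4^m$ with $m\geq1$, and $\cH=(V,\cE)$ is $d$-sparse.
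We state three lemmas, of which the first two describe the structure of $\cH$.

\begin{lemma}
\label{lem:containers}
Let $U\subseteq V$ be nonempty.
\begin{enumerate}
\item Some vertex of $U$ shares an edge with fewer than $d^3$ other vertices of $U$.
\item There is a family $\cK(U)$ of at most $|U|^2$ subsets of $U$, each of size at most $d$, such that for every $e\in\cE$ the set $e\cap U$ lies in a member of $\cK(U)$.
\end{enumerate}
\end{lemma}

We call the members of $\cK(U)$ \emph{containers}.
By repeated use of part (i), we may fix a linear order $<$ on $V$ in which each set
\[
R(v)=\{r<v : r\text{ and }v\text{ lie in a common edge}\}
\]
has fewer than $d^3$ elements.

\begin{lemma}
\label{lem:split}
There are sets $A(v),B(v)\subseteq R(v)$ and $X(v)\subseteq\cE$, for $v\in V$, such that
\begin{enumerate}
\item $|A(v)|+|X(v)|<d$ for every $v$;
\item every vertex lies in $B(v)$ for fewer than $d^5$ vertices $v$;
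\item if $r<v$, and some edge outside $X(v)$ contains $r$ and $v$, then $r\in A(v)\cup B(v)$.
\end{enumerate}
\end{lemma}

The third lemma lets us use the Lov\'asz local lemma one move at a time.
Given a graph $J$ on $V$, a vector $p\in[0,\infty)^V$, and a set $S\subseteq V$, put
\[
Z_S(p)=\sum_{I}(-1)^{|I|}\prod_{u\in I}p_u,
\]
where $I$ ranges over the independent sets of $J$ contained in $S$.
Call $p$ \emph{safe} if $Z_S(p)>0$ for all $S\subseteq V$.
This is Shearer's condition \cite{shearer}; see also Scott and Sokal \cite{scott}.
The idea of preserving it while random choices are fixed one by one is due to Harvey, Srivastava, and Vondr\'ak \cite{harvey}, and we include a proof of the version we need.

\begin{lemma}
\label{lem:safe}
Let $J$ have maximum degree at most $\Delta$, where $\Delta\geq1$.
\begin{enumerate}
\item If $p_u\leq1/(4\Delta)$ for all $u$, then $p$ is safe. If $p$ is safe, then $p_u<1$ for all $u$.
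\item Let $p$ be safe and let $N$ be a clique of $J$. Let $p'$ be a random nonnegative vector with finitely many possible values, such that $p'$ agrees with $p$ outside $N$ and $\mathbb{E}(p'_u)\leq p_u$ for all $u\in N$. Then some possible value of $p'$ is safe.
\end{enumerate}
\end{lemma}

Before giving the proofs, we explain how the lemmas will fit together.
If Maker deletes a random alive vertex of each revealed edge, then a given vertex is unlikely to reach a load much greater than $d$.
There are two obstacles to making this hold for all vertices at once.

The first is that a vertex may share edges with arbitrarily many others, which rules out a direct use of the local lemma.
Lemma \ref{lem:split} deals with this.
A vertex $v$ can afford to ignore the edges in $X(v)$ and the rounds in which a vertex of $A(v)$ is deleted, and the interactions that remain have degree polynomial in $d$.

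The second is that the local lemma needs polynomially small failure probabilities, which uniform choices achieve only at load of order $d\log d$.
To remove the logarithm we let vertices pass through stages, and arrange that few vertices of any container reach the later stages.
Those few can then be deleted with much higher probability.
Lemma \ref{lem:containers} ensures that there are not too many containers to control.

\begin{proof}[Proof of Lemma \ref{lem:containers}]
We use a maximality argument of a kind that appears, for example, in \cite{oow}.
Let $F$ be a Berge graph with vertex set $U$ and as many edges as possible, with injection $\varphi$.
Call an edge of $\cH$ \emph{used} if it is in the image of $\varphi$.
If $e$ is unused, then $e\cap U$ is a clique of $F$, as otherwise $e$ could supply a further edge of $F$.

It follows that any two vertices of $U$ which share an edge also share a used edge.
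There are fewer than $d|U|/2$ used edges, each containing fewer than $d^2/2$ pairs.
Thus fewer than $d^3|U|/4$ pairs in $U$ share an edge, which implies (i).

Every nonempty subgraph of $F$ is a Berge graph, so $U$ has an ordering in which each vertex has at most $d-1$ earlier neighbours in $F$.
For each $u\in U$, take as a container the set consisting of $u$ and these neighbours.
Every clique of $F$ lies in one of these sets.
Take also the container $e\cap U$ for each used edge $e$.
This gives at most $|U|+\binom{|U|}2\leq|U|^2$ containers, and proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $S\subseteq V$ be nonempty, and let $Y$ be the set of vertices lying in $R(u)$ for at least $d^5$ vertices $u\in S$.
Then $|Y|\leq d^3|S|/d^5=|S|/d^2$.
For $v\in S$, let $I_v$ be the bipartite incidence graph between the edges of $\cH$ containing $v$ and the vertices of $R(v)\cap Y$.

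We claim that some $I_v$ has no matching of size $d$.
Suppose otherwise, and fix such a matching for each $v\in S$.
The matching of $v$ involves $d$ edges of $\cH$, and these contain at most $d(d-1)$ vertices other than $v$.
We can therefore greedily choose $S'\subseteq S$, with $|S'|\geq|S|/d^2\geq|Y|$, so that no edge of $\cH$ is involved in the matchings of two vertices of $S'$.
Join each $v\in S'$ to the $d$ vertices of $Y$ in its matching.
These pairs are all distinct, as $v$ is the larger vertex in each of its pairs, and they lie in distinct edges of $\cH$.
So they form a Berge graph with $d|S'|$ edges on the set $S'\cup Y$, which has size at most $2|S'|$.
This contradicts $d$-sparseness.

Take $v\in S$ as in the claim.
By K\H{o}nig's theorem, $I_v$ has a vertex cover of size less than $d$.
Let this consist of the edges $X(v)$ and the vertices $A(v)$, and put $B(v)=R(v)\setminus Y$.
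Then (i) and (iii) hold for $v$.

Starting with $S=V$, we repeatedly choose $v$ in this way and remove it from $S$, recomputing $Y$ each time.
Consider the first time that a vertex $r$ is placed in some $B(v)$.
Then $r\notin Y$, so fewer than $d^5$ vertices $u$ of the current set $S$ have $r\in R(u)$.
Every $u$ that ends up with $r\in B(u)$ is among these, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:safe}]
Write $\Gamma(u)$ for the closed neighbourhood of $u$ in $J$. We have $Z_\varnothing=1$ and, for $u\in S$,
\begin{equation}
\label{eq:recurrence}
Z_S=Z_{S-u}-p_uZ_{S\setminus\Gamma(u)}.
\end{equation}
For (i), put $x=1/(2\Delta)$. We show by induction on $|S|$ that $Z_S\geq(1-x)Z_{S-u}>0$ for all $u\in S$.
By the inductive hypothesis,
\[
Z_{S-u}\geq(1-x)^\Delta Z_{S\setminus\Gamma(u)}\geq Z_{S\setminus\Gamma(u)}/2,
\]
so \eqref{eq:recurrence} gives $Z_S\geq(1-2p_u)Z_{S-u}\geq(1-x)Z_{S-u}$.
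The second assertion of (i) holds because $Z_{\{u\}}=1-p_u$.

For (ii), note that an independent set meets $N$ at most once, and that $N\subseteq\Gamma(u)$ for $u\in N$.
Hence every vector $q$ that agrees with $p$ outside $N$ satisfies
\begin{equation}
\label{eq:affine}
Z_V(q)=Z_{V\setminus N}(p)-\sum_{u\in N}q_uZ_{V\setminus\Gamma(u)}(p).
\end{equation}
As $p$ is safe, this gives $\mathbb{E}(Z_V(p'))\geq Z_V(p)>0$.
Choose a possible value $q$ of $p'$ with $Z_V(q)>0$.
By \eqref{eq:affine}, $Z_V$ is positive on the whole line segment from $p$ to $q$.

Suppose that $q$ is not safe, and consider the first point of this segment at which some $Z_S$ vanishes.
At that point every $Z_T$ is nonnegative, so \eqref{eq:recurrence} shows that $Z_T$ does not increase when a vertex is added to $T$.
Thus $Z_V\leq Z_S=0$, a contradiction.
\end{proof}

We now combine the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:deletion}]
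For $r\in V$, define
\begin{align*}
W(r)&=\{r\}\cup\{v: r\in B(v)\},\\
C(r)&=\{v: r\in R(v)\cup\{v\}\}\cap\bigcup_{x\in W(r)}\bigl(W(x)\cup R(x)\bigr),\\
N(r)&=\{u: W(u)\cap C(r)\neq\varnothing\}.
\end{align*}
Then $W(r)\subseteq C(r)$, and we have $|W(r)|\leq d^5$ and $|C(r)|\leq2d^{10}$.
Each vertex lies in $C(r)$ for at most $d^3$ vertices $r$, and so the same is true of $W(r)$.
It follows that $|N(r)|\leq2d^{13}$, and that each vertex lies in $N(r)$ for at most $d^8$ vertices $r$.
Let $J$ be the graph on $V$ obtained by making each $N(r)$ a clique.
Its maximum degree is at most $\Delta=2d^{21}$.

Suppose that Breaker reveals an edge $e$, and let $e'$ be the set of alive vertices $v\in e$ with $e\notin X(v)$.
If $e'$ is empty, then Maker does nothing.
Otherwise, let $r$ be the least vertex of $e'$, which we call the \emph{root} of the round, and let $Q=e'\cap W(r)$.
Maker will delete a vertex of $Q$.
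For each alive vertex $v\in e$, the round is of exactly one of the following kinds:
\begin{itemize}
\item \emph{exceptional} for $v$, if $v\notin e'$;
\item \emph{far} for $v$, if $v\in e'\setminus C(r)$;
\item \emph{near} for $v$, if $v\in(e'\cap C(r))\setminus Q$;
\item a \emph{trial} for $v$, if $v\in Q$.
\end{itemize}

\begin{claim}
\label{claim:far}
If the round is near for $v$, then $r\in A(v)$. If it is far for $v$, then $Q\subseteq A(v)$.
\end{claim}
\begin{proof}
If the round is near, then $v\notin W(r)$, so $r<v$ and $r\notin B(v)$. Thus $r\in A(v)$ by Lemma \ref{lem:split}(iii).

Suppose that the round is far, and let $x\in Q$.
We have $r\in R(v)$ and $x\in W(r)$, but $v\notin C(r)$, so $v\notin W(x)\cup R(x)$.
As $v$ and $x$ both lie in $e$, this means that $x<v$ and $x\notin B(v)$.
So $x\in A(v)$, again by Lemma \ref{lem:split}(iii).
\end{proof}

No edge is revealed twice and no vertex is deleted twice.
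Hence, however Maker chooses from $Q$, fewer than $d$ rounds are exceptional or far for any given vertex.
It remains to control the near rounds and the trials, and for this we introduce weights.

Let $a(v)$ be the number of rounds so far that were near for $v$, and let $b(v)$ be the number of those in which the root was deleted.
By Claim \ref{claim:far}, $b(v)\leq|A(v)|<d$. Put
\[
z_v=d^{-40}\,(4/3)^{a(v)}\,2^{-b(v)}.
\]
Next, let $s_i=d/4^i$ for $0\leq i\leq m$, and for $1\leq i\leq m$ let
\[
\varepsilon_i=\frac{2^{i-3}}{d},\qquad
T_i=\left\lceil\frac1{\varepsilon_i}\left(3i+\frac{40\ln d}{s_i}\right)\right\rceil.
\]
The first $T_1$ trials of a vertex form its first \emph{stage}, the next $T_2$ form its second, and so on.
Let $\tau_i(v)$ be the number of trials that $v$ has had so far in its $i$th stage.
We say that $v$ has \emph{completed} stage $i$ if $\tau_i(v)=T_i$, and that $v$ is \emph{in} the first stage that it has not completed.
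For a set $S$ of $s_i$ vertices, put
\[
y_i(S)=\prod_{v\in S}(1-\varepsilon_i)^{T_i-\tau_i(v)}
\]
if every vertex of $S$ is alive, and $y_i(S)=0$ otherwise.
Finally, for $u\in V$, put
\[
p_u=z_u+\sum_{K\in\cK(W(u))}\ \sum_{i=1}^m\ \sum_{\substack{S\subseteq K\\ |S|=s_i}}y_i(S).
\]

\begin{claim}
\label{claim:safe}
Maker can ensure that $p$ is safe with respect to $J$ at the end of every round.
\end{claim}
\begin{proof}
At the start of the game,
\[
y_i(S)\leq\exp(-\varepsilon_iT_is_i)\leq d^{-40}\exp(-3is_i).
\]
The number of subsets of size $s_i$ of a container is at most
\[
\binom d{s_i}\leq\exp\bigl(s_i(1+i\ln4)\bigr)\leq\exp(3is_i),
\]
and $|\cK(W(u))|\leq d^{10}$.
Hence $p_u\leq d^{-40}(1+md^{10})\leq d^{-29}\leq1/(4\Delta)$, and $p$ is safe by Lemma \ref{lem:safe}(i).

Now suppose that $p$ is safe when Breaker reveals $e$.
If $e'$ is empty then $p$ does not change, so assume otherwise, and let $r$ and $Q$ be as above.
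Some container $K\in\cK(W(r))$ contains $Q$.
If $s_i$ alive vertices of $K$ had completed stage $i$, then they would contribute a term equal to 1 to $p_r$.
As $p_r<1$, fewer than $s_i$ alive vertices of $K$ have completed stage $i$, for each $1\leq i\leq m$.
Since $s_m=1$ and $|K|\leq s_0$, it follows that each vertex of $Q$ is in one of the stages $1,\dotsc,m$, and that at most $s_{i-1}$ of them are in stage $i$.

Give each vertex of $Q$ in stage $i$ the probability $\varepsilon_i$.
The total assigned is at most
\[
\sum_{i=1}^ms_{i-1}\varepsilon_i=\sum_{i=1}^m2^{-i-1}<\frac12,
\]
and we add all of the remaining probability to $r$.
Let $p'$ be the vector that results at the end of the round if Maker deletes a random vertex with this distribution.

The weight $z_v$ changes only if the round is near for $v$.
In that case it is multiplied by $2/3$ if $r$ is deleted, and by $4/3$ otherwise.
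As $r$ is deleted with probability at least $1/2$, the weight does not increase in expectation.

Next consider a nonzero term $y_i(S)$, and let $j$ be the number of vertices of $S\cap Q$ in stage $i$.
With probability at least $j\varepsilon_i$, a vertex of $S$ is deleted and the term becomes 0.
Otherwise it is multiplied by $(1-\varepsilon_i)^{-j}$.
Since $1-j\varepsilon_i\leq(1-\varepsilon_i)^j$, this term does not increase in expectation either.
Thus $\mathbb{E}(p'_u)\leq p_u$ for all $u$.

The value of $p_u$ depends only on which vertices of $W(u)$ are alive, and on their counters $a$, $b$, and $\tau_i$.
In this round, these data change only for vertices of $C(r)$.
Hence $p'$ agrees with $p$ outside the clique $N(r)$.
By Lemma \ref{lem:safe}(ii), there is a vertex of $Q$ whose deletion leaves a safe vector, and Maker deletes it.
\end{proof}

Let Maker play as in Claim \ref{claim:safe}, and let $v$ be alive at the end of some round.
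Since $z_v\leq p_v<1$ and $\ln d\leq d/2$, the number of near rounds for $v$ is
\[
a(v)\leq\frac{40\ln d+d\ln2}{\ln(4/3)}\leq84d.
\]
We saw in the proof of the claim that every trial of $v$ takes place in one of the stages $1,\dotsc,m$.
Using $2^m=\sqrt d$ and $\ln d\leq\sqrt d$, the number of trials is therefore at most
\begin{align*}
\sum_{i=1}^mT_i&\leq m+24d\sum_{i=1}^m i2^{-i}+320\ln d\sum_{i=1}^m2^i\\
&\leq d+48d+640\sqrt d\ln d\leq689d.
\end{align*}
Adding the exceptional and far rounds, the load of $v$ is at most $d+84d+689d\leq800d$, as required.
\end{proof}

\section{The acyclic chromatic number}
\label{sec:acyclic}

We now prove Theorem \ref{thm:acyclic}.
Fix $k\geq3$, and put $h=k2^{k(k+1)}$ and $M=2\cdot4^h$.
We build a graph $G_k$ in three layers, giving each vertex a \emph{class} in $[k]=\{1,\dotsc,k\}$ as it is added.
\begin{itemize}
\item Begin with an independent set of \emph{sources}, consisting of $M$ vertices of each class.
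\item For each class $i$, and each choice of one source from every other class, add $M$ \emph{targets} of class $i$, each joined to the $k-1$ chosen sources.
\item For each pair of targets of different classes, add $M$ \emph{links} of some third class, each joined to those two targets.
\end{itemize}

\begin{lemma}
\label{lem:acyclic-upper}
The classes form an acyclic colouring of $G_k$.
\end{lemma}

\begin{lemma}
\label{lem:acyclic-lower}
Breaker wins the vertex colouring game on $G_k$ with $q$ colours whenever $q<k(k+1)$.
\end{lemma}

The idea behind Lemma \ref{lem:acyclic-lower} is as follows.
By colouring a link, Breaker denies a colour to two targets, and Maker can rescue only one of them, much as in the box game of Chv\'atal and Erd\H{o}s \cite{chvatal}.
So Maker can preserve each colour for at most one class.
However, each class needs $k+1$ colours to be preserved, since the sources can take away $k-1$ and a final link can take away one more.
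To avoid tracking the colours that Maker plays, Breaker works with imagined lists, and requires only that the real legal colours are contained in them.

\begin{proof}[Proof of Lemma \ref{lem:acyclic-upper}]
When a vertex is added, it has no neighbour in its own class and at most one in each other class.
The last vertex to be added of a cycle meeting only two classes would have two earlier neighbours in the same class, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:acyclic-lower}]
Let the palette be $[q]$.
The strategy below takes fewer than $M$ moves in total, as we check at the end.
Until then, Breaker may therefore colour a source of any chosen class with any chosen colour, because each move colours, or colours a neighbour of, at most one source in that class.
Similarly, given two uncoloured targets of different classes, Breaker may colour a link between them with any chosen colour.

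A \emph{type} is a pair $(i,L)$ with $i\in[k]$ and $L\subseteq[q]$; there are fewer than $h$ types.
A target \emph{fits} $(i,L)$ if it has class $i$, it is uncoloured, and all of its legal colours lie in $L$.
A target that fits a type continues to do so until it is coloured.
Breaker keeps a family $\cF$ of types and an integer $n$ such that, between the steps described below, it is Breaker's turn and each type in $\cF$ is fitted by at least $n$ targets.

In their first $kq$ moves, Breaker colours one source of each class with each colour.
Afterwards, for every $i\in[k]$ and every $S\subseteq[q]$ with $|S|\leq k-1$, at least $M$ targets of class $i$ have neighbours of every colour in $S$.
By Breaker's next turn, Maker has coloured at most $kq+1\leq4^h$ of them.
We may thus start with $n=4^h$ and
\[
\cF=\{(i,[q]\setminus S): i\in[k],\ S\subseteq[q],\ |S|\leq k-1\}.
\]

Say that a colour $c$ is \emph{reserved} for class $i$ if there is a set $L\ni c$ with $(i,L)\in\cF$ and $(i,L-c)\notin\cF$.
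Suppose that some colour $c$ is reserved for two different classes $i$ and $j$, as witnessed by the sets $L$ and $L'$.
Breaker then performs the following step, which consists of $n/2$ of their moves.
In each move, they pick a target fitting $(i,L)$ and a target fitting $(j,L')$, neither picked earlier in this step, and give a link between them the colour $c$.
Such targets exist, since before the $s$th move at most $2(s-1)<n$ targets of either class have been picked or coloured during the step.

After Maker's $n/2$ replies, at least $n/2$ of the $n$ picked targets are uncoloured.
So one of the types $(i,L-c)$ and $(j,L'-c)$ is fitted by at least $n/4$ targets, while each type in $\cF$ is still fitted by at least $n/2$.
Breaker adds this new type to $\cF$ and replaces $n$ by $n/4$.

Each step enlarges $\cF$, so there are fewer than $h$ steps, and $n$ is always a power of 4 with $n\geq4$.
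When no further step is possible, each colour is reserved for at most one class.
As $q<k(k+1)$, there is then a class $i$ whose set $O$ of reserved colours has size at most $k$.
Choose $S\subseteq O$ with $|S|\leq k-1$ and $|O\setminus S|\leq1$.
We have $(i,[q]\setminus S)\in\cF$, and by the definition of $O$ we may remove the colours outside $O$ from this list, one at a time, without leaving $\cF$.
Hence $(i,O\setminus S)\in\cF$.

So it is Breaker's turn, and some uncoloured target $v$ of class $i$ has at most one legal colour.
If it has none, then Breaker has won.
Otherwise, Breaker wins by playing that colour on a link between $v$ and an uncoloured target of another class $j$; such a target exists because $(j,[q])\in\cF$.

The total number of moves made by both players is at most
\[
(2kq+1)+(4^h+4^{h-1}+\dotsb+4)+1<2kq+2+\tfrac43\cdot4^h<M,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
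Lemmas \ref{lem:acyclic-upper} and \ref{lem:acyclic-lower} give $\acyc(G_k)\leq k$ and $\chrom(G_k)\geq k(k+1)$.
By \eqref{eq:dz}, equality holds in both.
\end{proof}

\section{Future work and open problems}
\label{sec:future}

For graphs with no subdivision of $K_t$, we have determined the order of both game parameters.
For $K_t$-minor-free graphs we have determined only that of the game colouring number; the largest game chromatic number lies between $t-1$ and $O(t\sqrt{\log t})$.
The ordinary chromatic number of these graphs has recently been shown to be linear in $t$ (see \cite{thirty}), which suggests the following question.

\begin{question}
Is there a constant $c$ such that every $K_t$-minor-free graph $G$ satisfies $\chrom(G)\leq ct$?
\end{question}

By the lower bound in Corollary \ref{cor:classes}, a positive answer cannot come from the marking game alone.

We have not tried to optimise the constant in Theorem \ref{thm:main}, and it is far too large to say anything new about planar graphs.
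It cannot be taken below 3, since graphs of treewidth $k$ have $\nabla(G)\leq k$ and, for $k\geq2$, can have game colouring number $3k+2$ \cite{wu}.

\begin{question}
What is the least constant $c$ such that $\colg(G)\leq(c+o(1))\nabla(G)$ as $\nabla(G)\to\infty$?
\end{question}

Finally, Maker's strategy in Section \ref{sec:deletion} chooses each move by evaluating an independence polynomial, whereas the activation strategy is easy to compute.
It would be interesting to know whether a bound linear in $\nabla(G)$ can be achieved by a deterministic strategy that runs in polynomial time.

\end{document}
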